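\documentclass[prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\T}{{\mathsf T}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\title{Why physical properties of unstable particles must be defined at the pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex poles and the form factors extracted from their residues are known to be invariant under field redefinitions. We prove the converse, to all orders in the couplings. If two effective field theories have the same pole data in a window of real and complex energies, local field redefinitions bring the dressed propagator and photon vertex of one arbitrarily close to those of the other. Any invariant which depends continuously on these functions in the window is therefore a function of the pole data. If only real energies are used, it does not distinguish between theories at all. The result covers mixing spin-1/2 resonances with poles of any order and resonances of any spin with simple poles. We also show that a magnetic moment built from $k$ derivatives of the vertex at a real mass can be invariant through $k$ loops, but not through $k+1$.
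\end{abstract}

\maketitle

\section{Introduction}

How to assign properties to a particle which is not an asymptotic state has been debated since the 1950s, when moments of the spectral function were proposed for this purpose \cite{MS}. Around 1990 the Breit-Wigner mass turned out to depend on the field variables \cite{VW} and, for the $Z$ boson, on the gauge \cite{Sirlin,WV}. The dependence on field variables was later found for the $\Delta$ resonance as well \cite{DGS}. The complex pole and the residues of scattering amplitudes are free of such defects to all orders (see, e.g., Refs.~\cite{GG,GKS}, and Ref.~\cite{Lew} for mixing fields).

Gegelia and Scherer \cite{GS} carried the argument over to electromagnetic properties. For a toy model and a one-parameter field transformation, they showed at one loop that the charge and the magnetic moment taken from the double pole are invariant, whereas those of the on-mass-shell scheme are not. A third scheme, with a real mass and a complex wave function renormalization, passed their one-loop test, and they argued that it fails at two loops. Double-pole residues are now the standard definition of resonance form factors in the continuum and on the lattice \cite{BJOS,Lozano,MRSSW,SGMR,PSS}.

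It is often stated that no other definition is possible (see, e.g., Refs.~\cite{BP,HMMR}). To our knowledge this has not been proved. What has been shown is that particular competitors fail \cite{VW,Sirlin,DGS,GS,Ceci} and that field transformations alter the off-shell vertices of stable particles \cite{DP,FS}. Such examples do not exclude a cleverer combination of self-energy and vertex. Nor is the answer evident from counting parameters, because the Green functions are complex above threshold while the coefficients of a field transformation are real.

In the present work we determine all invariants which depend continuously on the propagator and the photon vertex in a window of energies, and find that the pole data exhaust them. We also obtain the precise loop order at which schemes with a real mass must fail. The main text treats spin 1/2, and the appendix treats arbitrary spin.

\section{The model and definitions}

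We consider an effective field theory with $N$ spin-1/2 fields $\Psi=(\Psi_1,\dots,\Psi_N)$ of unit charge and equal parity, and with any number of other fields. The action $\mathcal I$ is local and invariant under gauge and Lorentz transformations, $C$, $P$, and $T$. An example with $N=1$ is the model of Ref.~\cite{GS},
\begin{equation}
\mathcal L=\bar\Psi\left(i\slashed D-M_R-e\kappa\,\sigma^{\mu\nu}F_{\mu\nu}\right)\Psi
-ig\phi\left(\bar\psi\gamma^5\Psi+\bar\Psi\gamma^5\psi\right)+\cdots,
\label{model}
\end{equation}
where $D_\mu=\partial_\mu+ieA_\mu$ and the stable particles $\psi$ and $\phi$ have masses $M_N$ and $M$. As in that reference, photon loops are omitted, so that $A_\mu$ is an external field. We use dimensional regularization, in which local transformations have unit Jacobian.

Let $\mathcal O$ be a covariant, parity-even operator acting on $\Psi$. In momentum space it equals $O(\slashed p)-eA_\mu O^\mu+\cdots$, and the Ward identity reads $q_\mu O^\mu=O(\slashed p_f)-O(\slashed p_i)$ with $q=p_f-p_i$. Following Ref.~\cite{Bincer}, we write $w_f$ for $\slashed p_f$ acting from the left and $w_i$ for $\slashed p_i$ acting from the right. With $t=q^2$, the general solution is
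\begin{equation}
O^\mu=\gamma^\mu\,\frac{O(w_f)-O(w_i)}{w_f-w_i}
+(t\gamma^\mu-\slashed q\,q^\mu)\,O_1(w_f,w_i,t)
+i\sigma^{\mu\nu}q_\nu\,O_2(w_f,w_i,t).
\label{decomp}
\end{equation}
To first order in $A$, the operator is thus a triple $(O,O_1,O_2)$ of $N\times N$ matrix functions. A function $f(i\slashed D)$ has the triple $(f,0,0)$. The operators $e\gamma^\mu\partial^\nu F_{\nu\mu}$ and $-\frac e2\sigma^{\mu\nu}F_{\mu\nu}$ have $(0,1,0)$ and $(0,0,1)$, and products obey
\begin{equation}
(\mathcal O\mathcal Q)_a=O_fQ_a+O_aQ_i,\qquad a=1,2.
\label{product}
\end{equation}
The subscripts $f$ and $i$ denote evaluation at $w_f$ and $w_i$. Every triple of real polynomials is therefore realized by a differential operator which respects the symmetries. Transposition is understood to include the exchange of the energies, $O_a^\T(w_f,w_i,t)=[O_a(w_i,w_f,t)]^\T$.

The dressed propagator in the external field is $\mathcal G=(S,G_1,G_2)$, and its inverse is $(K,\Gamma_1,\Gamma_2)$, where
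\begin{equation}
K(w)=S^{-1}(w)=w-M_R-\Sigma(w),\qquad G_a=-S_f\Gamma_aS_i .
\end{equation}
By charge conjugation, all these functions equal their transposes.

A \emph{window} $W$ is a finite union of closed real intervals and of closed discs off the real axis. The intervals, the discs, and the mirror images of the discs are pairwise disjoint. On an interval we take the physical boundary value, and on a disc a fixed Riemann sheet. The variable $t$ ranges over a compact interval $W_t$ with $t\le0$, or is held fixed. The window must avoid the Landau singularities, i.e., we assume that $K$ is holomorphic near $W$ and $\Gamma_a$ near $W\times W\times W_t$.\footnote{For $t<0$ the triangle singularity gives the continued vertex more than one branch \cite{PSS}. Our statements hold for each fixed choice.} Poles of $S$ are allowed only in the interior of the discs.

On each interval $\rho=\im S$ is semidefinite, with a sign fixed by positivity, and we take its rank to be constant. Let $\Pi(w)$ project onto its range. For $t\le0$, every cut of the three-point function separates one of the two fields from the rest, and a combination of fields in the kernel of $\rho(w)$ creates no state of that mass. Hence, for real arguments,
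\begin{equation}
(1-\Pi_f)\,\im G_a\,(1-\Pi_i)=0.
\label{unitarity}
\end{equation}
For $N=1$ above threshold this condition is empty. We call a triple $(K,\Gamma_1,\Gamma_2)$ with all these properties a \emph{description}.

Now let $\Psi'$ be any local covariant function of the fields. Each diagram for $\langle\Psi'\bar\Psi'\rangle$ is either irreducible with respect to $\Psi$ lines, or consists of two irreducible ends joined by a dressed propagator. Thus, to all orders,
\begin{equation}
\mathcal G'=\mathcal U\mathcal G\,\mathcal U^\T+\mathcal C,
\label{law}
\end{equation}
where $\mathcal U=(u,u_1,u_2)$ and $\mathcal C=(c,c_1,c_2)$ are the irreducible parts. In components,
\begin{equation}
S'=uSu^\T+c,\qquad
G_a'=u_fG_au_i^\T+u_aS_iu_i^\T+u_fS_fu_a^\T+c_a .
\label{lawc}
\end{equation}
We consider redefinitions for which $\mathcal U$ and $\mathcal C$ are holomorphic and $u$ is invertible on the window. Three types, built from real matrix polynomials, will suffice. Each is the flow, up to $\epsilon=1$, of an infinitesimal local transformation:
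\begin{align*}
\text{(i)}\quad&\delta\Psi=h(i\slashed D)\Psi\,\delta\epsilon,
&&\mathcal U=e^{h(i\slashed D)},\quad\mathcal C=0;\\
\text{(ii)}\quad&\delta\Psi=\mathcal X\Psi\,\delta\epsilon,\quad\mathcal X=(0,x_1,x_2),
&&\mathcal U=1+\mathcal X,\quad\mathcal C=0;\\
\text{(iii)}\quad&\delta\Psi=\tfrac12\,\mathcal C\,\frac{\delta\mathcal I}{\delta\bar\Psi}\,\delta\epsilon,\quad\mathcal C=\mathcal C^\T,
&&\mathcal G'=\mathcal G+\mathcal C.
\end{align*}
The third type, which is in general nonlinear, is familiar from the exact renormalization group \cite{Wegner,LM}. To find its effect, add sources $\bar\eta\Psi+\bar\Psi\eta$ and use the Schwinger-Dyson equation $\langle\delta\mathcal I/\delta\bar\Psi\rangle=-\eta$ and its conjugate. The generating functional of connected functions, $-\bar\eta\mathcal G\eta+\cdots$, changes by $-\bar\eta\,\mathcal C\eta\,\delta\epsilon$. This holds for every action, so it can be integrated in $\epsilon$ and is exact.

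As a check, consider the field $\Psi'=\Psi-i\xi\phi\gamma^5\psi$ of Ref.~\cite{GS}. For the terms displayed in Eq.~(\ref{model}) it equals $\Psi-(\xi/g)(\mathcal K_0\Psi-\delta\mathcal I/\delta\bar\Psi)$, where $\mathcal K_0$ is the operator in the first bracket. To first order in $\xi$ this gives $\delta S=-(2\xi/g)\Sigma S$. In terms of the usual scalar integrals, the one-loop self-energy is
\[
\Sigma(w)=-\frac{g^2}{32\pi^2w}\left\{A_0(M^2)-A_0(M_N^2)
+\left[(w-M_N)^2-M^2\right]B_0(w^2,M^2,M_N^2)\right\}.
\]
The resulting shift of the residue, $-2\xi\Sigma(M_R)/g$, is the term $g\xi\,\delta Z_b$ obtained there from diagrams.

It remains to define the pole data. Let $\mathcal P$ take the sum of the principal parts at the poles in the discs. We recall a standard fact \cite{Kailath}. A rational matrix vanishing at infinity can be written as $B(w-\mathcal M)^{-1}C$ with a $d\times d$ matrix $\mathcal M$. The size $d$ is minimal if and only if the rows of the matrices $B\mathcal M^k$, and the columns of the $\mathcal M^kC$, each span $\mathbb C^d$. Two minimal representations are related by a unique similarity transformation. Since $\mathcal PS$ is symmetric, the similarity relating a minimal representation to its transpose is symmetric by uniqueness. Factorizing it as $E^\T E$ and changing basis by $E$, we obtain
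\begin{equation}
\mathcal PS=B(w-\mathcal M)^{-1}B^\T,\qquad\mathcal M=\mathcal M^\T,
\label{realization}
\end{equation}
which is unique up to complex orthogonal changes of basis.

For a holomorphic matrix $u$, integration around the discs gives
\begin{equation}
\mathcal P\left[uB(w-\mathcal M)^{-1}\right]=u\langle B\rangle(w-\mathcal M)^{-1},\qquad
u\langle B\rangle\equiv\oint\frac{dv}{2\pi i}\,u(v)B(v-\mathcal M)^{-1}.
\label{action}
\end{equation}
This follows from the resolvent identity. Applying it in both variables, we find
\begin{align}
\mathcal P_f\mathcal P_iG_a&=-B(w_f-\mathcal M)^{-1}J_a(t)(w_i-\mathcal M)^{-1}B^\T,
\label{doublepole}\\
J_a(t)&=\oint\frac{dw_f}{2\pi i}\oint\frac{dw_i}{2\pi i}\,
(w_f-\mathcal M)^{-1}B^\T\Gamma_aB\,(w_i-\mathcal M)^{-1}.
\end{align}
The \emph{pole data} are $(\mathcal M,J_1,J_2)$ up to a common, $t$-independent orthogonal change of basis. For $N=1$ and a single simple pole $z$ with residue $Z$, we have $\mathcal M=z$ and
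\begin{equation}
F_1(t)=1+tJ_1(t),\qquad F_2(t)=J_2(t)=Z\,\Gamma_2(z,z,t).
\label{FF}
\end{equation}
These are the form factors of Ref.~\cite{GS}.

Under Eq.~(\ref{lawc}), the expressions (\ref{realization}) and (\ref{doublepole}) change only by $B\to u\langle B\rangle$, because all other terms are regular in at least one variable. The new representation is again minimal, since $u^{-1}$ undoes the change, and minimality ensures that Eq.~(\ref{doublepole}) determines $J_a$. The pole data are therefore invariant. This is the known half of the problem.

\section{Form factors}
\label{sec:main}

Below we establish the other half.

\begin{quote}
\emph{Consider two descriptions on the same window, which may come from different theories. Suppose that they have the same $N$, the same ranks of $\rho$, and the same pole data. Then there is a sequence of field redefinitions, each composed of finitely many of the types (i)--(iii), which turns the first into descriptions converging to the second, uniformly on a complex neighborhood of the window.}
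\end{quote}

Primes now denote the second description, and we choose bases such that $\mathcal M'=\mathcal M$ and $J'_a=J_a$. Let $\hat W$ be the union of $W$ and its mirror image. We call a function on $\hat W$, or on $\hat W\times\hat W\times W_t$, \emph{real} if conjugating its arguments conjugates its entries. We first connect the two descriptions exactly, using real holomorphic functions defined separately on each component. Afterwards we replace these functions by polynomials.

\subsection{The propagator}

On an interval, $\Pi$ and $\Pi'$ are real analytic because the ranks are constant. The solution of $dO/dw=[d\Pi/dw,\Pi]\,O$ with $O(w_0)=1$ is a real analytic rotation which carries $\Pi(w_0)$ to $\Pi(w)$ \cite{Kato}. Combining it with its analogue for $\Pi'$ and a constant rotation, we obtain $R(w)\in SO(N)$ with $R\Pi R^\T=\Pi'$. Then
\begin{equation}
u=\left(|\rho'|+1-\Pi'\right)^{1/2}R\,\left(|\rho|+1-\Pi\right)^{-1/2}
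\label{ureal}
\end{equation}
is real analytic and satisfies $u\rho u^\T=\rho'$.

This $u$ is a finite product of exponentials of real analytic matrices. Indeed, the outer factors are positive, and $R(w_0)$ is an exponential. Dividing the segment from $w_0$ to $w$ into sufficiently many equal parts writes $R(w)R(w_0)^{-1}$ as a product of matrices close to the identity.

On the discs we need an invertible $u$ with $u\langle B\rangle=B'$. On the generalized eigenspace $V$ of $\mathcal M$ belonging to a pole $z$, this condition involves only finitely many Taylor coefficients of $u$ at $z$. We regard $V$ as a space of row vectors, on which $w-z$ acts as the nilpotent matrix $n=\mathcal M-z$. By minimality, the $V$ components of the rows of $B$ generate $V$ under this action.

Choose $r$ rows which form a basis of $V/Vn$. As $n$ is nilpotent, they already generate $V$. Subtracting polynomial multiples of them, which is an invertible operation, removes the other $N-r$ rows. Do the same for $B'$. The remaining $r$ rows of $B'$ are obtained from those of $B$ by an $r\times r$ polynomial matrix. This matrix is invertible at $z$, since it maps one basis of $V/Vn$ to another. Completing it by a unit block and composing the three operations gives the required $u$ near $z$.

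Take a holomorphic logarithm of this matrix near each pole, and let $h$ be a polynomial with the same Taylor coefficients up to order $d$. Then $u=e^h$ solves the problem on all discs. We extend it to the mirror discs by conjugation.

Inserting unit factors where necessary, we have thus found real holomorphic $h_1,\dots,h_l$ near $\hat W$ such that, with $u=e^{h_1}\cdots e^{h_l}$,
\begin{equation}
c=S'-uSu^\T
\label{cdef}
\end{equation}
has no poles in the discs and no imaginary part on the intervals. Hence $c$ also extends to a real, symmetric, holomorphic function near $\hat W$.

\subsection{The vertex}

Let $\Delta_a=G_a'-u_fG_au_i^\T$. It is symmetric, and the equality of the pole data gives $\mathcal P_f\mathcal P_i\Delta_a=0$. We look for real holomorphic $x_a$ and $c_a=c_a^\T$ such that
\begin{equation}
\Delta_a=x_aS_i'+S_f'x_a^\T+c_a
\label{vertexeq}
\end{equation}
on $W\times W\times W_t$.

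Suppose first that $w_f$ and $w_i$ both lie on intervals, and put $y=\im\Delta_a$. Since $u^\T$ maps the kernel of $\rho'$ into that of $\rho$, Eq.~(\ref{unitarity}) for the two descriptions implies $(1-\Pi_f')\,y\,(1-\Pi_i')=0$. With $\rho'^+$ the inverse of $\rho'$ on its range, set
\begin{equation}
x_a=\left(1-\tfrac12\Pi_f'\right)y\,\rho_i'^+ .
\label{xreal}
\end{equation}
Then
\[
x_a\rho_i'+\rho_f'x_a^\T=y\Pi_i'+\Pi_f'y-\Pi_f'y\Pi_i'=y .
\]
The function $c_a$ defined by Eq.~(\ref{vertexeq}) is therefore real and symmetric.

If at least one variable lies in a disc, we set
\begin{equation}
x_a=(\mathcal P_i\Delta_a)\,K_i',\qquad
c_a=(1-\mathcal P_f)(1-\mathcal P_i)\Delta_a .
\end{equation}
These satisfy Eq.~(\ref{vertexeq}), and $c_a$ is holomorphic. The function $x_a$ has no pole in $w_f$, because $\mathcal P_f\mathcal P_i\Delta_a=0$. To see that it has none in $w_i$, note that Eq.~(\ref{cdef}) gives
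\begin{equation}
Su^\T K'=u^{-1}(1-cK').
\label{nopole}
\end{equation}
Thus $\Delta_aK_i'$ is regular in $w_i$, and so is its difference from $x_a$. Such a component of $W\times W$ is disjoint from its mirror image, on which we define $x_a$ and $c_a$ by conjugation. On the remaining components, which pair a disc with a mirror disc, we set them to zero.

\subsection{Locality}

Enlarge the components of $\hat W$ and $W_t$ slightly to discs and rectangles, preserving disjointness and mirror symmetry and including no new poles. The complement of each resulting set is connected. By Runge's theorem and its several-variable version, the Oka-Weil theorem \cite{Hor}, a function holomorphic near such a set, or near a product of such sets, is a uniform limit of polynomials. We apply this to $h_j$, $c$, $x_a$, and $c_a$.

Adding small polynomials of fixed degree, we make the approximants of $h_j$ exact up to order $d$ at the poles and their mirror images. Averaging each approximant with its conjugate makes its coefficients real. We also symmetrize those of $c$ and $c_a$. A superscript $(n)$ labels the resulting sequence.

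Now apply, in this order, type (i) with $h_l^{(n)},\dots,h_1^{(n)}$, type (iii) with $(c^{(n)},0,0)$, type (ii) with $x_a^{(n)}$, and type (iii) with $(0,c_1^{(n)},c_2^{(n)})$. The outcome is
\begin{align}
S^{(n)}&=u^{(n)}Su^{(n)\T}+c^{(n)},\nonumber\\
G_a^{(n)}&=u_f^{(n)}G_au_i^{(n)\T}+x_a^{(n)}S_i^{(n)}+S_f^{(n)}x_a^{(n)\T}+c_a^{(n)} .
\end{align}
By Eqs.~(\ref{cdef}) and (\ref{vertexeq}), these converge to $S'$ and $G_a'$ away from the poles.

Since $u^{(n)}\langle B\rangle=B'$, the difference $S^{(n)}-S'$ is holomorphic, and by the maximum principle it tends to zero everywhere. Therefore
\[
K^{(n)}=\left[1+K'(S^{(n)}-S')\right]^{-1}K'
\]
is holomorphic for large $n$ and converges to $K'$. By the analogue of Eq.~(\ref{nopole}), $\Gamma_a^{(n)}=-K_f^{(n)}G_a^{(n)}K_i^{(n)}$ is holomorphic as well. The maximum principle in each variable gives $\Gamma_a^{(n)}\to\Gamma_a'$. The ranks and Eq.~(\ref{unitarity}) are preserved by (i)--(iii), which completes the proof.

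\subsection{Consequences}

A \emph{prescription} $\mathcal F$ is a rule which assigns a number to a description. We call it continuous if, whenever descriptions converge in the above sense to one on which $\mathcal F$ is defined, it is eventually defined on them and its values converge to the value at the limit. This is a weak requirement. It admits any finite number of derivatives, simple zeros such as the Breit-Wigner mass, integrals over the window, and fits with a nondegenerate optimum.

Let $\mathcal F$ be continuous and invariant under field redefinitions. Along the sequence just constructed it is constant, and it converges to its value on the second description. We conclude that

\begin{quote}
\emph{at fixed ranks, a continuous prescription is invariant under local field redefinitions if and only if it is a function of the pole data.}
\end{quote}

For $N=1$ above threshold the rank is always one, and two special cases are worth stating.

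First, let the window contain a single simple pole. The proof treats $\Gamma_1$ and $\Gamma_2$ separately and allows $t$ to be fixed. Hence every continuous invariant built from the self-energy and the Pauli vertex at $t=0$ is a function of $z$ and $F_2(0)$.

Second, let the window consist of real energies. There are then no pole data, and a continuous invariant has the same value in all theories. No refinement of the on-mass-shell scheme, no finite-range spectral moment, and no fit to the propagator and vertex can define an invariant mass, width, or magnetic moment. This does not conflict with the recovery of the pole by exact analytic continuation, because that operation is not continuous.

\section{Schemes with a real mass}

Although schemes with a real mass cannot be exact, they can be invariant to a finite order in the loop expansion. Let us determine this order.

We take $N=1$ and $t=0$, and let $\hbar$ count loops. The tree-level functions are real, $K$ has a simple zero at $M_R$ for $\hbar=0$, and $\im K(M_R)$ is nonzero at order $\hbar$. Let $m=M_R+O(\hbar)$ be a real mass, for example the Breit-Wigner mass. Then $\delta=z-m$ is exactly of order $\hbar$.

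By a scheme of order $k$ we mean a formula for $F_2(0)$ which may use $K$ in any way, but uses the vertex only through $\partial_f^j\partial_i^l\Gamma_2(m,m,0)$ with $j,l\le k$. We require the correct normalization: adding a small complex constant $\varepsilon$ to $\Gamma_2$ changes the result by $Z\varepsilon$, to leading order in $\hbar$ and $\varepsilon$. One such scheme is
\begin{equation}
F_2^{[k]}=Z\sum_{j,l\le k}\frac{\delta^{j+l}}{j!\,l!}\,\partial_f^j\partial_i^l\Gamma_2(m,m,0).
\end{equation}
It differs from Eq.~(\ref{FF}) by $O(\hbar^{k+1})$ and is thus invariant through $k$ loops.

To show that no scheme does better, let $\tau$ be a power series in $\hbar$ whose leading coefficient $\tau_0$ is real, and define
\begin{equation}
\beta(w)=\tau\left[(w-m)^{k+1}-\delta^{k+1}\right],\qquad\lambda(w)=\beta(w)/K(w).
\end{equation}
Both $\beta$ and $K$ vanish at $z$, so $\lambda$ is holomorphic near $M_R$ order by order in $\hbar$. It is real at tree level, so $\im\lambda=O(\hbar)$ on the real axis. Consequently the real functions
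\begin{equation}
\alpha=\frac{\im\lambda_f}{2\,\im K_i},\qquad
x_2=\tfrac12\re\lambda_f-\alpha\,\re K_i,\qquad
c_2=\alpha+\alpha^\T
\end{equation}
contain no negative powers of $\hbar$. They obey $x_2+\alpha K_i=\lambda_f/2$. The corresponding redefinitions of types (ii) and (iii) leave $K$ unchanged and give
\begin{equation}
\delta\Gamma_2=-K_fx_2-x_2^\T K_i-K_fc_2K_i=-\tfrac12\left(\beta_f+\beta_i\right).
\end{equation}
We make them local by truncating $x_2$ and $c_2$ at degree $k$ in each of $w_f-m$ and $w_i-m$. This does not affect the derivatives which enter the scheme.

All those derivatives are unchanged, except that $\Gamma_2(m,m,0)$ itself is shifted by $\tau\delta^{k+1}$. Every scheme of order $k$ therefore changes by $Z\tau_0\delta^{k+1}+O(\hbar^{k+2})$, for arbitrarily small $\tau_0$. We conclude that \emph{$k$ derivatives allow invariance through $k$ loops and no further}. Keeping only the real part gains at most one loop, because the phase of $\tau$ is free if $\tau_0=0$.

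The third scheme of Ref.~\cite{GS} defines the magnetic moment as $\Gamma_2(m,m,0)$ divided by $dK/dw$ at the Breit-Wigner mass. It has $k=0$ and must fail already at one loop. Explicitly, the field $\Psi'=(1-\frac e2x\,\sigma^{\mu\nu}F_{\mu\nu})\Psi$ with real constant $x$ has $\delta\Gamma_2=-x(K_f+K_i)$, so that
\begin{equation}
\delta F_2(0)=-ix\,\Gamma_R+O(\hbar^2),
\end{equation}
where $\Gamma_R$ is the width. The one-loop invariance found in Ref.~\cite{GS} is thus a property of the particular transformation used there.

\section{Summary}

We have classified the field-redefinition invariants of the dressed propagator and photon vertex of unstable particles. At fixed ranks of the spectral function, the pole positions and pole form factors are the only obstruction to transforming the functions of one theory into those of another, to any accuracy, on a window of energies. Every continuous invariant is hence a function of these data, and none carries information about the resonance if the window is real. In the loop expansion, each additional derivative at a real mass postpones the failure of the magnetic moment by exactly one loop.

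The proof is exact in the couplings, given the analyticity and unitarity assumed in Sec.~II. It does not cover photon loops, infinite energy ranges, or prescriptions which combine different sheets at the same or conjugate energies. Nor does it concern prescriptions based on additional Green functions. For example, $K$-matrix poles are invariant because the on-shell scattering amplitude is, and they cannot be ruled out by field redefinitions.

\section{Appendix}

Here we prove the statement of Sec.~\ref{sec:main} for a charged field in any finite-dimensional representation of the Lorentz group, such as a vector or a vector-spinor. We restrict ourselves to simple poles and do not impose discrete symmetries on the redefinitions.

Let $S(p)$ and $G^\mu(p_f,p_i)$ refer to the correlator of $\Psi$ and $\Psi^\dagger$. Transposition is replaced by the adjoint,
\[
f^\sharp(p)=f(p^*)^\dagger,\qquad f^{\mu\sharp}(p_f,p_i)=f^\mu(p_i^*,p_f^*)^\dagger,
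\]
and $\im f$ by $(f-f^\sharp)/2i$. In Eq.~(\ref{unitarity}) the right-hand projector becomes $\Pi_i^\sharp$. Types (i)--(iii) are now built from arbitrary covariant differential operators, with $\mathcal C=\mathcal C^\sharp$.

The window lies in the half-plane $\re s>0$ of $s=p^2$. Let $\Omega\subset\mathbb C^8$ consist of the momenta whose invariants $(s_f,s_i,t)$ lie in a small open neighborhood of the window with convex components. The functions $K$ and $\Gamma^\mu$ are covariant and holomorphic there, and convergence means locally uniform convergence. Ranks are counted separately for each spin in the rest frame.

Each disc contains at most one pole, belonging to a single spin multiplet,
\[
S(p)\simeq\frac{\sum_\lambda e_\lambda(p)\,\tilde e_\lambda(p)}{s-z^2},
\]
where the wave functions are boosted from the rest frame. The pole data are the positions, the spins, and the on-shell vertices $\tilde e_{\lambda'}(p_f)\Gamma^\mu e_\lambda(p_i)$, up to opposite rescalings of $e$ and $\tilde e$. They are invariant by Eq.~(\ref{law}).

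After the mirror discs are added, $\Omega$ is the preimage of a product of planar Runge domains under a polynomial map. Two standard theorems therefore apply \cite{Hor}. By Cartan's theorem B, a finite system of linear equations with holomorphic coefficients which is solvable near every point has a global holomorphic solution. By the Oka-Weil theorem, holomorphic functions are locally uniform limits of polynomials. Solutions of covariant equations and approximants of covariant functions can be made covariant by averaging over the compact form ${\rm Spin}(4)$ of the complex Lorentz group.

We begin with the propagator. In the rest frame, a covariant matrix reduces to one block for each spin, and the blocks are arbitrary functions of $\sqrt s$. On intervals we apply Eq.~(\ref{ureal}) to each block, with a unitary $R$. On a disc we choose constant invertible blocks $u$ and $v$ with $ue=e'$ and $\tilde ev=\tilde e'$, and put $u=v^\dagger$ on the mirror disc. Again $u=e^{h_1}\cdots e^{h_l}$, and $c=S'-uSu^\sharp$ extends to a self-adjoint holomorphic function.

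Among the irreducible Lorentz representations, only $(j,j)$ contains a rotation-invariant vector, namely the traceless tensor built from $2j$ factors of $p$. Each of the functions $h_1,\dots,h_l,c$ is therefore a finite sum $\sum_rf_r(s)T_r(p)$ with fixed polynomials $T_r$. We promote it to $\sum_rf_r(-D^2)T_r(iD)$ with a fixed ordering, taking the self-adjoint part in the case of $c$. The one-photon vertex of this operator involves only the $f_r$ and their difference quotients. It is holomorphic on $\Omega$ and depends continuously on the $f_r$. This defines $\mathcal U$ and $\mathcal C$.

Next consider
\[
\Delta^\mu=G'^\mu-\left(\mathcal U\mathcal G\,\mathcal U^\sharp+\mathcal C\right)^\mu .
\]
It is transverse, since both terms obey the same Ward identity. Its double-pole residue vanishes, since the pole data agree. As in Eq.~(\ref{nopole}), $\Delta^\mu K_i'$ has no pole in $s_i$ and $K_f'\Delta^\mu$ has none in $s_f$. We need transverse holomorphic $x^\mu$ and $c^\mu=c^{\mu\sharp}$ with
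\begin{equation}
\Delta^\mu=x^\mu S_i'+S_f'x^{\mu\sharp}+c^\mu .
\label{appeq}
\end{equation}
On two intervals Eq.~(\ref{xreal}) provides them, and it preserves transversality. If a disc is involved, $x^\mu$ and $x^{\mu\sharp}$ may be chosen independently, because the latter is determined by $x^\mu$ on a mirror component. We then take $c^\mu=0$. For $s_f$ on an interval we set $x^\mu=\Delta^\mu K_i'$ and $x^{\mu\sharp}=0$. For $s_i$ on an interval we set $x^\mu=0$ and $x^{\mu\sharp}=K_f'\Delta^\mu$. A disc without a pole is treated in the same way as an interval in these two formulas.

On two discs with poles, let $\sigma_f$ and $\sigma_i$ be the two pole denominators. They can serve as two of the local coordinates. The holomorphic function $\sigma_f\sigma_i\Delta^\mu$ vanishes where both are zero, so by Cartan's theorem it equals $\sigma_fa^\mu+\sigma_ib^\mu$ with holomorphic $a^\mu$ and $b^\mu$. Transversality implies
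\[
q\cdot a=\sigma_i\chi,\qquad q\cdot b=-\sigma_f\chi
\]
with holomorphic $\chi$. The first relation shows that $\chi$ vanishes at $q=0$, so $\chi=q\cdot\nu$ with holomorphic $\nu^\mu$. Replacing $a$ by $a-\sigma_i\nu$ and $b$ by $b+\sigma_f\nu$ makes both transverse. Now set
\[
x^\mu=a^\mu K_i'/\sigma_i,\qquad x^{\mu\sharp}=K_f'b^\mu/\sigma_f .
\]
Both $\sigma_ix^\mu$ and $\sigma_fx^\mu=(\sigma_f\Delta^\mu-b^\mu)K_i'$ are holomorphic, hence so is $x^\mu$. The same argument applies to $x^{\mu\sharp}$. This solves Eq.~(\ref{appeq}). On the components pairing a disc with a mirror disc we again put zero.

Finally, the $q_\mu$ are four of the coordinates on $\Omega$. A transverse holomorphic function is therefore locally, and hence globally, of the form $q_\nu x^{\mu\nu}$ with antisymmetric holomorphic $x^{\mu\nu}$. Approximating $x^{\mu\nu}$ and $c^{\mu\nu}$ by covariant polynomials gives local operators linear in $F_{\mu\nu}$, and of the second we keep the self-adjoint part. We approximate the $f_r$ by polynomials with the same values at the poles and their mirror images. As in Sec.~\ref{sec:main}, the resulting $K^{(n)}$ and $\Gamma^{\mu(n)}$ are holomorphic and converge away from the poles. Cauchy's formula in $\sigma_f$ and $\sigma_i$ extends the convergence to the poles.

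\end{document}
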